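\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\X{\mathcal{X}}
\def\F{\mathcal{F}}
\def\d{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Disappointment Hedging Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper shows that the disappointment hedging axiom of Bellini,
Maccheroni, Mao, Wang, and Wu (2025) generates by itself both a cardinal utility
and beliefs. Consider a monotone and continuous preference over Savage acts, with
an essential event, on any measurable space. If it hedges disappointment under
some continuous way of averaging outcomes, then the averages are utility
midpoints, and acts are ranked by an expectile of utility with one finitely
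additive measure for elation and another for disappointment. The only exceptions
live on three states, and we describe all of them. As a result, invariant
biseparability can be deleted from those authors' axiomatization of Gul's (1991)
model. We also determine exactly the probability spaces on which that
axiomatization is valid, and we give one with no exogenous probability.
\end{abstract}

\section{Introduction}

In the \emph{theory of disappointment aversion} of Gul (1991), a decision maker
(DM) measures each outcome of an act against the value of the act itself, and
weighs shortfalls more than gains. Bellini, Maccheroni, Mao, Wang, and Wu (2025,
henceforth BMMWW) identify this value as an expectile in the sense of Newey and
Powell (1987). Given a utility $u$, a probability $P$, and a coefficient
$\beta>-1$, the \emph{expectiled utility} $\E_\beta[u(X)]$ of an act $X$ is the
solution $v$ of
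\begin{equation}\label{eq:gul}
\int (u(X)-v)^+\d P=(1+\beta)\int (v-u(X))^+\d P .
\end{equation}
Their main axiomatization (Theorem 4) says that a preference has this
representation, with $\beta\ge0$, if and only if it is probabilistically
sophisticated, invariant biseparable, and \emph{disappointment hedging}. The last
axiom concerns a DM who is indifferent between $X$ and $Y$ and must average one of
them with an act $W$. If $W$ disappoints in the same states as $X$, she weakly
prefers to use $Y$.\bigskip

Three hypotheses of that theorem are unrelated to disappointment:
\begin{enumerate}
\item Invariant biseparability supplies a cardinal utility, in whose units the
valuation is homogeneous and constant-additive. Theorem 10 of BMMWW relaxes the
conditions on the valuation, but still assumes a mixture operation and a utility
that is affine for it.
\item Probabilistic sophistication supplies beliefs.
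\item The probability space is \emph{adequate}: nonatomic, or finite and uniform.
\end{enumerate}

The closest work on the second point is Bellini, Mao, Wang, and Wu (2024). They
replace the two occurrences of $P$ in \eqref{eq:gul} by two endogenous measures,
and call the result a \emph{duet expectile}. Their outcomes are real numbers or
lotteries, so a linear structure is given. They assume strict monotonicity, and
either finitely many states (at least four) or a standard probability space
together with a monotone continuity axiom.\bigskip

This paper makes three contributions:
\begin{enumerate}
\item A characterization of disappointment hedging with none of the three
hypotheses, no linear structure, and no strict monotonicity.
\item The theorem of BMMWW without invariant biseparability, together with a
necessary and sufficient condition on the probability space for its validity.
\item An axiomatization of Gul's model in which both the utility and the
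probability are derived.
\end{enumerate}

\subsection{Outlook of the paper}

\subsubsection{Utility and beliefs from hedging}

To state disappointment hedging one only needs a rule that assigns to two outcomes
an intermediate one. We allow any continuous and symmetric rule. It need not be
monotone, and it need not come from a utility. Our \textbf{first main result},
Theorem~\ref{th:main}, shows that hedging forces the rule to be the midpoint of a
cardinal utility, and forces the preference to be a duet expectile of this
utility. On three states there is one further family.

The reason for the first conclusion is that all bets on a given event disappoint
in the same states. Hedging then makes averaging commute with taking certainty
equivalents of these bets, and this yields the bisymmetry equation of Acz\'el
(1948). In particular, the rule can be the preference midpoint of Ghirardato,
Maccheroni, Marinacci, and Siniscalchi (2001, 2003, henceforth GMMS), which is
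defined before any separability is imposed.

\subsubsection{Back to Gul's model}

Our \textbf{second main result}, Theorem~\ref{th:objective}, adds probabilistic
sophistication and obtains \eqref{eq:gul}. The conclusion holds on the spaces that
we call \emph{rigid}, and fails on all others. Rigid spaces include the adequate
ones and many spaces with unequal atoms.

Our \textbf{third main result}, Theorem~\ref{th:subjective}, adds instead a weak
form of the sure-thing principle and obtains \eqref{eq:gul} with a subjective $P$.
When events can be finely divided, it is enough to exclude the reversals of
Ellsberg (1961).

\subsubsection*{Synopsis}

Sections~\ref{sec:frame} and~\ref{sec:rep} introduce the framework and the
representations. Section~\ref{sec:theory} contains the main results.
Section~\ref{sec:more} treats elation speculating and the hypotheses that remain.
Proofs are in the appendices.

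\section{Framework}\label{sec:frame}

The primitives are:
\begin{itemize}
\item a measurable space $(\Omega,\F)$ of \emph{states};
\item a connected and separable metric space $\X$ of \emph{outcomes}, with at
least two points;
\item a binary relation $\succsim$ on the set $\mathbb X$ of \emph{simple acts},
the measurable maps $\Omega\to\X$ with finite range.
\end{itemize}
We write $XAY$ for the act equal to $X$ on $A$ and to $Y$ elsewhere. The set of
real simple random variables is $B_0$, and $B_0(J)$ consists of those with values
in $J$. A \emph{charge} is a finitely additive map $\F\to[0,\infty)$.

We call $\succsim$ \emph{regular} if it is a weak order with these properties:
\begin{itemize}
\item \emph{monotonicity:} $X\succsim Y$ whenever $X(\omega)\succsim Y(\omega)$
for all $\omega$;
\item \emph{continuity:} for each act $Y$ and each partition of $\Omega$ into $n$
events, the acts constant on the cells that satisfy $X\succsim Y$ form a closed
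subset of $\X^n$, and so do those that satisfy $Y\succsim X$;
\item \emph{essentiality:} $x\succ xEy\succ y$ for some outcomes $x,y$ and some
event $E$, called \emph{essential}.
\end{itemize}
An event is \emph{null} if any two acts that agree outside it are indifferent. The
\emph{rank} of $\succsim$ is the supremum of the number of pairwise disjoint
nonnull events. A regular preference has rank at least two. Each act $X$ has a
certainty equivalent $c_X$, and the preference over outcomes has a continuous
ordinal utility $w$, whose range is an interval $J$ (Lemma~\ref{lem:ce}).

An \emph{averaging rule} is a binary operation $\oplus$ on $\X$ such that
\[
w(x\oplus y)=G(w(x),w(y))
\]
for a continuous and symmetric $G:J^2\to J$ with $b<G(a,b)<a$ whenever $a>b$. The
notion is ordinal, because two choices of $w$ differ by an increasing
homeomorphism. Acts are averaged state by state. Following BMMWW, let
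$D_X=\{\omega:X(\omega)\prec X\}$, and call $\succsim$ \emph{disappointment
hedging} under $\oplus$ if
\begin{equation}\label{eq:DH}
X\sim Y\ \text{ and }\ D_W=D_X\quad\Longrightarrow\quad W\oplus X\precsim W\oplus Y .
\end{equation}
With the opposite conclusion, $\succsim$ is \emph{elation speculating}.

The midpoints used in Theorems 4 and 10 of BMMWW are averaging rules. A rule can
also be read off the preference without separability. Call $E$ \emph{responsive}
if, among the bets $xEy$ with $x\succsim y$, a strict improvement of either prize
strictly improves the bet.

\begin{proposition}[Preference midpoints without separability]\label{prop:mid}
Let $\succsim$ be regular and $E$ responsive. For $x\succsim y$ there is an
outcome $z$, unique up to indifference, such that $x\succsim z\succsim y$ and
\[
xEy\sim c_{xEz}\,E\,c_{zEy}.
\]
Setting $x\oplus y=y\oplus x=z$ defines an averaging rule. If a utility $u$ and a
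number $p\in(0,1)$ satisfy $u(c_{xEy})=pu(x)+(1-p)u(y)$ for all $x\succsim y$,
then $u(z)=\frac12u(x)+\frac12u(y)$.
\end{proposition}

The definition of $z$ and the last assertion are due to GMMS. We call this rule
the \emph{preference midpoint}.

\section{Duet and triangular representations}\label{sec:rep}

A \emph{duet} is a pair $(\mu,\nu)$ of charges with $\mu\le\nu$ and
$\mu(\Omega)=1$. The \emph{duet expectile} $\E_{\mu,\nu}[U]$ of $U\in B_0$ is the
solution $v$ of $\Phi(U-v)=0$, where
\[
\Phi(U)=\int U^+\d\mu-\int U^-\d\nu .
\]
Gul's model is the case $(\mu,\nu)=(P,(1+\beta)P)$. Unlike Bellini et al.~(2024),
we let $\mu$ vanish where $\nu$ does not. Such an event can lower the value of an
act by disappointing, but cannot raise it by elating.

For the second family, take positive numbers $t_{ij}$, for distinct
$i,j\in\{1,2,3\}$, such that
\begin{equation}\label{eq:tri}
t_{ij}t_{jk}\le t_{ik}\qquad\text{for all distinct }i,j,k.
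\end{equation}
Let $\mathcal Q_t$ be the set of probability vectors $q$ with $q_i\ge t_{ij}q_j$
for all $i\ne j$. Thus $t_{ij}$ is a lower bound on the odds of $i$ against $j$.
Given three distinct zero--one probability charges $\delta_1,\delta_2,\delta_3$,
such as three point masses, the associated \emph{triangular functional} is
\[
\T[U]=\min_{q\in\mathcal Q_t}\ \sum_{i=1}^3q_i\int U\d\delta_i .
\]

For a functional $I$, write $D(U)=\{U<I(U)\}$. A \emph{hedging functional} is a
monotone, constant-additive, positively homogeneous, and superadditive map
$I:B_0\to\R$ such that $I(U+V)=I(U)+I(V)$ whenever $D(U)=D(V)$.

\begin{proposition}[Both families hedge disappointment]\label{prop:rep}
Duet expectiles and triangular functionals are well defined, and they are hedging
functionals. Moreover,
\[
\E_{\mu,\nu}[U]=\min_{D\in\F}\frac{\int_{D^c}U\d\mu+\int_DU\d\nu}{\mu(D^c)+\nu(D)},
\]
and the minimum is attained at $D=D(U)$.
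\end{proposition}

The formula is the lower expectation over an interval of measures (DeRobertis and
Hartigan, 1981). Maxmin representations of expectiles and duet expectiles appear
in BMMWW and in Bellini et al.~(2024).

A triangular functional that is also a duet expectile has $t_{ij}=\mu_i/\nu_j$,
hence $t_{12}t_{23}t_{31}=t_{21}t_{32}t_{13}$. The choice
$t_{12}=t_{23}=t_{31}=1/2$ and $t_{21}=t_{32}=t_{13}=1/3$ satisfies
\eqref{eq:tri} and violates this identity. That the duet representation can fail
on three states was already noted by Bellini et al.~(2024).

\section{Disappointment hedging theory}\label{sec:theory}

\subsection{Axiomatization}

\begin{theorem}[Disappointment hedging]\label{th:main}
For a regular preference $\succsim$ and an averaging rule $\oplus$, the following
are equivalent:
\begin{enumerate}[(i)]
\item $\succsim$ is disappointment hedging under $\oplus$;
\item there are a continuous nonconstant $u:\X\to\R$ and a functional $I$ such
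that
\[
u(x\oplus y)=\tfrac12u(x)+\tfrac12u(y),\qquad
X\succsim Y\iff I(u(X))\ge I(u(Y)),
\]
where $I$ is a duet expectile or, if the rank is three, possibly a triangular
functional.
\end{enumerate}
The preference determines $u$ up to a positive affine transformation, and it
determines $I$. It also determines the duet if the rank is at least three and
$\mu$ is not zero--one valued.
\end{theorem}

Invariant biseparability means representability by $I(u(X))$, with $u$ continuous
and $I$ monotone, positively homogeneous, and constant-additive, in the presence
of an essential event. Here it is a conclusion. Indeed, for a regular preference
with a responsive event, hedging under the preference midpoint implies the
substitution and weak certainty independence axioms of GMMS. Furthermore, up to
indifference, a regular preference hedges disappointment under at most one
averaging rule.\bigskip

\noindent\textbf{Remark.} Other routes to cardinal utility in a Savage framework
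include K\"obberling and Wakker (2003), Ghirardato and Pennesi (2020), and
Chateauneuf, Maccheroni, and Zank (2026). These rely on axioms designed to
separate utility from beliefs. In Theorem~\ref{th:main}, the separation follows
from an attitude toward disappointment.

\subsection{Objective probability}

Let $P$ be a probability measure on $\F$ that takes some value in $(0,1)$. A
preference is \emph{probabilistically sophisticated} (Machina and Schmeidler,
1992) if $X\succsim Y$ whenever $P(X\succsim x)\ge P(Y\succsim x)$ for all
$x\in\X$, and $X\succ Y$ if in addition one of these inequalities is strict. Such
a weak order is monotone. If it is also continuous and ranks two outcomes
strictly, then it is regular, and every event with probability in $(0,1)$ is
responsive. Its preference midpoint, based on any such event, is therefore
defined.

A \emph{rival} of $P$ is a probability charge $R\ne P$ such that
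\begin{equation}\label{eq:rival}
P(A)\ge P(B)\ \Longrightarrow\ R(A)\ge R(B)\qquad\text{for all disjoint }A,B\in\F,
\end{equation}
with one proviso: if $P$ consists of finitely many atoms, at least three, then
\eqref{eq:rival} is required only when $P(A\cup B)<1$. The space $(\Omega,\F,P)$
is \emph{rigid} if $P$ has no rival.

\begin{theorem}[Expectiled utility, and its exact domain]\label{th:objective}
If $(\Omega,\F,P)$ is rigid, the following are equivalent for a binary relation
$\succsim$ on $\mathbb X$:
\begin{enumerate}[(i)]
\item $\succsim$ is regular, probabilistically sophisticated, and disappointment
hedging (resp.~elation speculating) under some averaging rule;
\item the same holds under the preference midpoint;
\item $\succsim$ is represented by $\E_\beta[u(X)]$ for some continuous
nonconstant $u:\X\to\R$ and some $\beta\ge0$ (resp.~$-1<\beta\le0$).
\end{enumerate}
If $(\Omega,\F,P)$ is not rigid, some invariant biseparable preference satisfies
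(ii) and not (iii).
\end{theorem}

Adequate spaces are rigid, because a partition into equally likely events is also
uniform under any $R$ satisfying \eqref{eq:rival}. Hence
Theorem~\ref{th:objective} contains the equivalences in Theorems 4 and 10 of
BMMWW. The geometric law $P(\{k\})=2^{-k}$ is rigid too, since $\{k\}$ and
$\{k+1,k+2,\dots\}$ are equally likely. So is the four-point law
$(\frac15,\frac15,\frac15,\frac25)$. The proviso matters: the law
$(\frac14,\frac14,\frac12)$ is not rigid, although no other probability orders
its events in the same way.

\subsection{Subjective probability}

Now no probability is given. We say that $\succsim$ satisfies the \emph{one-sided
sure-thing principle} if
\[
XEZ\succsim YEZ\iff XEZ'\succsim YEZ'
\]
whenever the two acts on the left disappoint nowhere on $E$, and the two on the
right disappoint everywhere on $E$. This weakens postulate P2 of Savage (1954).
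The cross-benchmark substitution axiom of Ozbek (2026) expresses a related idea
for monetary lotteries with given probabilities.

We say that $\succsim$ has \emph{small events} if, for all $x\succ y\succ z$,
there is a finite partition each of whose cells $A$ satisfies $zAx\succ y$. This
is a weak form of Savage's P6. An \emph{Ellsberg reversal} is a pair of
preferences $xAy\succ xBy$ and $xA^cy\succ xB^cy$ with $x\succ y$.

\begin{theorem}[Subjective expectiled utility]\label{th:subjective}
For a regular preference $\succsim$ of rank other than three, the following are
equivalent:
\begin{enumerate}[(i)]
\item $\succsim$ is disappointment hedging under some averaging rule and satisfies
the one-sided sure-thing principle;
\item $\succsim$ is represented by the solution of \eqref{eq:gul} for some
continuous nonconstant $u$, some probability charge $P$, and some $\beta\ge0$.
\end{enumerate}
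If $\succsim$ has small events, they are also equivalent to:
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item $\succsim$ is disappointment hedging under some averaging rule and has no
Ellsberg reversal.
\end{enumerate}
The preference determines $P$ and $\beta$.
\end{theorem}

Thus a hedging DM with small events either follows Gul's model or displays the
Ellsberg paradox. The closest earlier result is Theorem 3 of Bellini et
al.~(2024), for real outcomes on a standard probability space. It uses de
Finetti's event independence, which excludes Ellsberg reversals.

\section{More disappointment hedging theory}\label{sec:more}

\subsection{Elation speculating}

Call $\succsim$ \emph{eventwise monotone} if $xAZ\succ yAZ$ whenever $x\succ y$
and $A$ is nonnull. Probabilistic sophistication implies this property.

\begin{proposition}[Duality]\label{prop:dual}
A regular and eventwise monotone preference is elation speculating under an
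averaging rule if and only if the reverse preference is disappointment hedging
under that rule.
\end{proposition}

Theorems~\ref{th:main} and~\ref{th:subjective} therefore have elation speculating
versions for eventwise monotone preferences, in which $\nu\le\mu$ and
$-1<\beta\le0$.

The extra hypothesis cannot be dropped. On two states with $\X=\R$, let
$I(U)=\max\{U_2,U_1-1\}$. This functional is convex, and it is affine on each of
the convex sets where $D(U)$ is constant. So it defines a regular preference that
is elation speculating under the arithmetic mean. The preference is not invariant
biseparable, since $I(1,0)=0<I(2,0)$. We do not classify such preferences.

\subsection{The remaining hypotheses}

None of the three regularity properties can be removed from Theorem~\ref{th:main}.
Take $\X=\R$.
\begin{itemize}
\item The linear functional $(3U_1+3U_2-U_3)/5$ hedges disappointment under the
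arithmetic mean, but is not monotone.
\item On two equally likely states, rank acts by their mean and break ties by
their minimum. This preference is probabilistically sophisticated and hedges
disappointment under the arithmetic mean, but is not continuous.
\item The functional $U\mapsto U(\omega_0)$ has no essential event. It satisfies
\eqref{eq:DH} under every averaging rule, including those that are not utility
midpoints.
\end{itemize}

\appendix

\section{Properties of the representations}\label{app:rep}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
A minimum of expectations has all the properties of a hedging functional, except
possibly the last. The last one holds if a minimizer for $U$ can be chosen as a
function of $D(U)$.

\emph{Duets.} Let $m_D(A)=\mu(A\setminus D)+\nu(A\cap D)$. Since $\mu\le\nu$,
\[
\Phi(U-v)=\min_{D\in\F}\int(U-v)\d m_D,
\]
with the minimum attained at $D=\{U<v\}$. As $m_D(\Omega)\ge1$, the left side is
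continuous and strictly decreasing in $v$, and it has a unique zero. Evaluating at
this zero gives the formula and its minimizer.

\emph{Triangular functionals.} We have $\int U\d\delta_i<c$ if and only if
$\delta_i(U<c)=1$, so it suffices to work on $\R^3$. Let $e_i$ be the unit vectors
and $g_{ij}=e_i-t_{ij}e_j$. By \eqref{eq:tri},
$t_{ij}t_{ji}t_{ik}\le t_{ij}t_{jk}\le t_{ik}$, so $t_{ij}t_{ji}\le1$.

For a nonempty proper subset $A$ of $\{1,2,3\}$, let $q^A$ be the unique
probability vector with $q^A_i=t_{ij}q^A_j$ for all $i\in A$ and $j\notin A$. The
other constraints defining $\mathcal Q_t$ reduce at $q^A$ to \eqref{eq:tri} and to
$t_{ij}t_{ji}\le1$. So $q^A\in\mathcal Q_t$. Every element of $\mathcal Q_t$ is
strictly positive.

Let $U\ge0$ on $A$ and $U\le0$ off $A$. One of $A$ and $A^c$ is a singleton
$\{l\}$. Matching the other two coordinates and then applying $q^A$, we obtain
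\[
U=\sum_{i\in A,\,j\notin A}c_{ij}g_{ij}+\frac{q^A\cdot U}{q^A_l}\,e_l,
\qquad c_{ij}\ge0 .
\]
Since $q\cdot g_{ij}\ge0$ on $\mathcal Q_t$, it follows that, for such $U$,
\begin{equation}\label{eq:zero}
\T[U]=0\iff q^A\cdot U=0 .
\end{equation}
If $D(U)$ is empty, then $U$ is constant. Otherwise \eqref{eq:zero}, applied to
$U-\T[U]$, shows that $q^A$ with $A=D(U)^c$ is a minimizer.
\end{proof}

We record two facts about $I=\E_{\mu,\nu}$. First, $I(U)$ has the sign of
$\Phi(U)$. Second, for any event $A$, and any event $B$ disjoint from $A$ with
$\nu(B)>0$,
\begin{equation}\label{eq:odds}
I(1_A)=\frac{\mu(A)}{\mu(A)+\nu(A^c)},\qquad
\frac{\mu(A)}{\nu(B)}=\max\{s:I(1_A-s1_B)\ge0\}.
\end{equation}

\section{Characterizing hedging within functionals}

\subsection{Deriving the utility}

\begin{lemma}\label{lem:hom}
Let $K$ be an interval. Let $N$ be continuous on $\{(a,b)\in K^2:a\ge b\}$, with
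$b<N(a,b)<a$ for $a>b$. Let $h:K\to\R$ be continuous, and suppose that for all
$a>b$:
\begin{itemize}
\item if $h(a)=h(b)$, then $h(N(a,b))=h(a)$;
\item if $h(a)>h(b)$, then $h(a)>h(N(a,b))>h(b)$.
\end{itemize}
If $h(a)>h(b)$ for some $a>b$, then $h$ is strictly increasing.
\end{lemma}

\begin{proof}
Each level set of $h$ is closed in $K$ and contains a point strictly between any
two of its points, so it is an interval. By the intermediate value theorem $h$ is
monotone, hence nondecreasing.

Suppose that a level set $L$ is nondegenerate. Since $L\ne K$, it has an endpoint
$p\in L$ that is a limit of points $z\in K\setminus L$. Take $q\in L$ with
$q\ne p$. For $z$ near $p$, the value of $N$ at the ordered pair formed by $q$ and
$z$ lies between $p$ and $q$, hence in $L$. But its image under $h$ lies strictly
between $h(q)$ and $h(z)$, a contradiction.
\end{proof}

\begin{theorem}\label{th:utility}
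Let $\oplus$ be a continuous symmetric operation on an interval $J$, with
$b<a\oplus b<a$ for $a>b$. Let $I:B_0(J)\to J$ be monotone, equal to the identity
on constants, and continuous on the variables measurable with respect to any fixed
finite partition. Suppose that $b<I(aEb)<a$ for some $E$ and some $a>b$, and that
\begin{equation}\label{eq:H}
I(U)=I(V),\ D(W)=D(U)\quad\Longrightarrow\quad I(W\oplus U)\le I(W\oplus V).
\end{equation}
Then there are a continuous strictly increasing $\varphi:J\to\R$ and a hedging
functional $\widehat I$ such that
\[
\varphi(a\oplus b)=\tfrac12\varphi(a)+\tfrac12\varphi(b),\qquad
\varphi(I(U))=\widehat I(\varphi(U)).
\]
\end{theorem}

Step 2 of the proof adapts a device of BMMWW, who approximate constants by bets
with a prescribed disappointment event. Step 4 is a version of the interchange
argument of Eckmann and Hilton (1962).

\begin{proof}
Let $f_m(a)=m\oplus a$. By continuity $f_m(m)=m$. The iterates $f_m^k(a)$ move
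monotonically toward $m$ and converge to a fixed point of $f_m$, which must be
$m$. Constants have an empty disappointment event, so \eqref{eq:H} with $W=m$
gives
\begin{equation}\label{eq:one}
I(m\oplus V)\ge m\oplus I(V),\quad\text{with equality if }D(V)=\varnothing .
\end{equation}

\emph{Step 1. For each event $A$, either $I(aAb)=b$ for all $a>b$, or $I(aAb)>b$
for all $a>b$.}

Fix $b\in J'=J\setminus\{\sup J\}$. If $I(aAb)>b$, then \eqref{eq:one} gives
$I(f_b(a)Ab)\ge f_b(I(aAb))>b$. Iterating and using monotonicity, we get
$I(a'Ab)>b$ for all $a'>b$.

Let $B$ be the set of $b\in J'$ such that $I(aAb)=b$ for some, and hence all,
$a>b$. By continuity $J'\setminus B$ is open in $J'$. Now take $b\in B$ and $a>b$.
Then $D(aAb)=\varnothing$, so $I(f_m(a)Af_m(b))=f_m(b)$ by \eqref{eq:one}. For $m$
near $b$ we have $f_m(a)>f_m(b)$, and thus $f_m(b)\in B$. As $m$ ranges over a
neighborhood of $b$ in $J$, so does $f_m(b)$. Hence $B$ is open in $J'$ too, and
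it is either empty or all of $J'$.\medskip

\emph{Step 2. For all $m\in J$ and $U,V,W\in B_0(J)$,}
\begin{align}
I(m\oplus U)&=m\oplus I(U),\label{eq:a}\\
I(W\oplus V)&\ge I(W)\oplus I(V),\label{eq:b}\\
I(W\oplus U)&=I(W)\oplus I(U)\qquad\text{if }D(W)=D(U).\label{eq:c}
\end{align}

We claim that, for every $U$ and $m$, there are variables $W_k\to m$, measurable
with respect to $\{D(U),D(U)^c\}$, with $D(W_k)=D(U)$. Moreover, we can arrange
$I(W_k)=m$ if $m$ is interior.

If $D(U)=\varnothing$, take $W_k=m$. Otherwise let $A=D(U)^c$, $a=\max U$, and
$b=\max_{D(U)}U$. Then $I(aAb)\ge I(U)>b$. By Step 1, every bet $a'Ab'$ with
$a'>b'$ has disappointment event $D(U)$, and such bets approximate $m$. If $m$ is
interior and $k$ is large, the intermediate value theorem gives
$s\in[m-1/k,m]$ with $I((s+1/k)As)=m$. This proves the claim.

By \eqref{eq:H}, $I(W_k\oplus U)\le I(W_k\oplus I(U))$. The limit of this
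inequality and \eqref{eq:one} give \eqref{eq:a}.

If $c=I(V)$ is interior, the claim gives $U_k\to c$ with $I(U_k)=c$ and
$D(U_k)=D(W)$. Then \eqref{eq:H} and \eqref{eq:a} give
\[
I(W\oplus V)\ge I(W\oplus U_k)\to I(W\oplus c)=I(W)\oplus c .
\]
If $c$ is an endpoint, approximate $V$ by variables with interior values. This
proves \eqref{eq:b}.

Finally, if $D(W)=D(U)$, then
$I(W\oplus U)\le I(W\oplus I(U))=I(W)\oplus I(U)$. With \eqref{eq:b}, this proves
\eqref{eq:c}.\medskip

\emph{Step 3. Strict monotonicity.} Put $M(a,b)=I(aEb)$ for $a\ge b$. By Step 1,
$M(a,b)>b$ whenever $a>b$. By \eqref{eq:a}, equality always holds in
\eqref{eq:one}, so Step 1 also applies with the order of $J$ reversed. Hence
$M(a,b)<a$ whenever $a>b$.

By \eqref{eq:a}, $f_m(M(a,b))=M(f_m(a),f_m(b))$ whenever $a>b$ and
$f_m(a)\ge f_m(b)$. Lemma~\ref{lem:hom}, with $N=M$, shows that $f_m$ is strictly
increasing. So $\oplus$ is strictly increasing in each argument.

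All bets $aEb$ with $a>b$ have disappointment event $E^c$. Therefore \eqref{eq:a}
and \eqref{eq:c} give
\begin{equation}\label{eq:commute}
M(a\oplus a',b\oplus b')=M(a,b)\oplus M(a',b')\qquad(a\ge b,\ a'\ge b').
\end{equation}
In particular, the maps $M(\cdot,b)$ and $M(a,\cdot)$ preserve $\oplus$. By
Lemma~\ref{lem:hom}, with $N=\oplus$, they are strictly increasing.\medskip

\emph{Step 4. Bisymmetry:}
\begin{equation}\label{eq:bisym}
(r\oplus s)\oplus(r'\oplus s')=(r\oplus r')\oplus(s\oplus s').
\end{equation}

Fix an interior point $z$ of $J$. As in Step 2, choose interior points $a_0>b_0$
with $M(a_0,b_0)=z$, so that $a_0>z>b_0$. Let $\alpha=M(\cdot,b_0)$ on
$J\cap(z,\infty)$ and $\gamma=M(a_0,\cdot)$ on $J\cap(-\infty,z)$. Both ranges
contain an open interval $K\ni z$. For $r,s\in K$, define
\[
r*s=M(\alpha^{-1}(r),\gamma^{-1}(s)).
\]
Then $r*z=z*r=r$. Since $\alpha^{-1}$ and $\gamma^{-1}$ preserve $\oplus$,
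equation \eqref{eq:commute} gives
\begin{equation}\label{eq:inter}
(r*s)\oplus(r'*s')=(r\oplus r')*(s\oplus s')\qquad(r,s,r',s'\in K).
\end{equation}
Write $Lr=r\oplus z$, and note that $L$ maps $K$ into $K$. Two special cases of
\eqref{eq:inter} are
\[
r\oplus s=(r*z)\oplus(z*s)=Lr*Ls,\qquad L(r*s)=(r*s)\oplus(z*z)=Lr*Ls .
\]
They imply $L(r\oplus s)=L(Lr*Ls)=LLr*LLs=Lr\oplus Ls$. Consequently,
\begin{align*}
(r\oplus s)\oplus(r'\oplus s')&=(Lr*Ls)\oplus(Lr'*Ls')
=(Lr\oplus Lr')*(Ls\oplus Ls')\\
&=L(r\oplus r')*L(s\oplus s')=(r\oplus r')\oplus(s\oplus s').
\end{align*}
So \eqref{eq:bisym} holds on $K$.

Now take any four interior points, and let $z$ be the smallest. The map
$M(\cdot,z)$ on $J\cap[z,\infty)$ is injective and preserves $\oplus$, and its
iterates converge to $z$. Some iterate therefore sends the four points into $K$,
so they satisfy \eqref{eq:bisym}. Continuity extends \eqref{eq:bisym} to
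$J$.\medskip

\emph{Step 5. Linearization.} The theorem of Acz\'el (1948) states that a
continuous, symmetric, idempotent operation on an interval that is strictly
increasing in each argument and satisfies \eqref{eq:bisym} has the form
$\varphi^{-1}(\frac12\varphi(a)+\frac12\varphi(b))$, with $\varphi$ continuous and
strictly increasing. After this change of scale and a translation, we may assume
that $\oplus$ is the arithmetic mean and that $0$ is interior to $J$.

For $U\in B_0(J)$, the function $\lambda\mapsto I(\lambda U)$ on $[0,1]$ is
continuous and, by \eqref{eq:b}, concave. By \eqref{eq:a} it meets its chord at
$1/2$, so it is linear. Hence, for $U\in B_0$, the number
$\widehat I(U)=I(\lambda U)/\lambda$ is the same for all small $\lambda>0$. The
functional $\widehat I$ extends $I$, and it is monotone and positively
homogeneous. Rescaling preserves disappointment events, so
\eqref{eq:a}--\eqref{eq:c} give the other three properties of a hedging
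functional.
\end{proof}

\subsection{Deriving the beliefs}

The next lemma extends the finite representation of Bellini et al.~(2024,
Theorem 1) to functionals that need not be strictly monotone, and to fewer than
four states. Write $[n]=\{1,\dots,n\}$.

\begin{lemma}\label{lem:finite}
Let $n\ge2$, and let $I$ be a hedging functional on $\R^n$ with $I(-e_j)<0$ for
all $j$. Then $I$ is a duet expectile, or $n=3$ and $I$ is triangular.
\end{lemma}

\begin{proof}
Let $S=\{i:I(e_i)>0\}$. Nonnegative vectors of value $0$ have an empty
disappointment event, so they are closed under addition. Thus a vector $U\ge0$ has
value $0$ if and only if it vanishes on $S$. In particular $S\ne\varnothing$.

For $i\in S$ and $j\ne i$, the function $s\mapsto I(e_i-se_j)$ is concave,
positive at $0$, and at most $1+sI(-e_j)$ for $s\ge0$. Let $t_{ij}$ be its unique
positive zero. For $i\notin S$, put $t_{ij}=0$. In both cases
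$g_{ij}=e_i-t_{ij}e_j$ has value $0$. Superadditivity, applied to
$g_{ij}+t_{ij}g_{jk}$ and to $g_{ij}+t_{ij}g_{ji}$, gives
\begin{equation}\label{eq:ineq}
t_{ij}t_{jk}\le t_{ik},\qquad t_{ij}t_{ji}\le1\qquad(i,j,k\text{ distinct}).
\end{equation}

\emph{Step 1. Supporting probabilities.} Let $A$ be a proper subset of $[n]$ that
meets $S$, so that $I(1_A)>0$. Put
\[
Z_A=\{U:I(U)=0,\ U\ge0\text{ on }A,\ U\le0\text{ off }A\}.
\]
For $U\in Z_A$ and $\epsilon>0$, consider $U-\epsilon1_{A^c}+\delta1_A$. Its value
is at most $0$ when $\delta=0$. By superadditivity, it is at least $0$ when
$\delta=\epsilon/I(1_A)$. For some $\delta$ in between, the value is $0$ and the
disappointment event is exactly $A^c$. So every element of $Z_A$ is a limit of
elements with disappointment event $A^c$. By additivity on these and by
continuity, $Z_A$ is a convex cone.

Let $q^A$ be a supergradient of $I$ at a relative interior point of $Z_A$. It is a
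probability vector with $q^A\cdot U\ge I(U)$ for all $U$. It is nonnegative on
$Z_A$ and vanishes at a relative interior point, so it vanishes on $Z_A$. In
particular,
\begin{equation}\label{eq:q}
q^A_i=t_{ij}\,q^A_j\qquad(i\in A,\ j\notin A).
\end{equation}
Since $q^A_i\ge I(e_i)>0$ for $i\in A\cap S$, we have $q^A_j>0$ for all
$j\notin A$. Taking $A=\{i,i'\}$ yields
\begin{equation}\label{eq:rank}
t_{ij}t_{i'j'}=t_{ij'}t_{i'j}\qquad(i,i'\in S;\ i,i',j,j'\text{ distinct}).
\end{equation}

\emph{Step 2. If a duet with all $\nu_j>0$ satisfies $t_{ij}=\mu_i/\nu_j$ for all
$i\ne j$, then $I=\E_{\mu,\nu}$.}

By constant additivity, it suffices to show that $I(U)=0$ implies $\Phi(U)=0$. If
$U\ge0$, then $U$ vanishes on $S$, which is the support of $\mu$, and we are done.
Otherwise $A=\{U\ge0\}$ is a proper subset. It meets $S$, for if $I(1_A)=0$ then
$I(U)\le\max_{A^c}U<0$. Hence $q^A\cdot U=0$. By \eqref{eq:q}, $q^A$ is
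proportional to the vector equal to $\mu$ on $A$ and to $\nu$ off $A$. So
$\Phi(U)=0$.\medskip

\emph{Step 3. Factorization.} There are four cases.
\begin{enumerate}[(a)]
\item Some $k$ is not in $S$. Put $\mu_k=0$ and $\mu_i=t_{ik}$ for $i\ne k$. Put
$\nu_j=\mu_i/t_{ij}$ for any $i\in S\setminus\{j\}$. By \eqref{eq:rank}, the
choice of $i$ does not matter. If $S=\{j\}$, put $\nu_j=\mu_j$.
\item $S=[n]$ and $n\ge4$. By \eqref{eq:rank}, the ratio
$\rho_{ii'}=t_{ij}/t_{i'j}$ does not depend on $j\notin\{i,i'\}$. Using an index
$j$ outside $\{i,i',i''\}$, we get $\rho_{ii'}\rho_{i'i''}=\rho_{ii''}$. Put
$\mu_i=\rho_{i1}$. Then $\nu_j=\mu_i/t_{ij}$ does not depend on $i\ne j$.
\item $S=[n]$ and $n=2$. Put $\kappa=(t_{12}t_{21})^{-1/2}\ge1$,
$\mu=(\kappa t_{12},1)$, and $\nu=\kappa\mu$.
\item $S=[n]$ and $n=3$. By \eqref{eq:ineq}, the numbers $t_{ij}$ define a
triangular functional $\T$. If $I(U)=0$ and $U\ne0$, then $U$ takes both signs,
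and $q^A\cdot U=0$ for $A=\{U\ge0\}$. By \eqref{eq:q} and \eqref{eq:zero},
$\T[U]=0$. Thus $I=\T$.
\end{enumerate}
In cases (a)--(c), $t_{ij}=\mu_i/\nu_j$ for all $i\ne j$. The inequality
$\mu_j\le\nu_j$ is clear if $j\notin S$, if $S=\{j\}$, and in case (c). Otherwise
there are $i\in S\setminus\{j\}$ and $k\notin\{i,j\}$, and it follows from
$t_{ij}t_{jk}\le t_{ik}$. Divide $\mu$ and $\nu$ by $\sum_i\mu_i$ and apply
Step 2.
\end{proof}

For a hedging functional, call $N$ \emph{null} if $I(-1_N)=0$. By superadditivity
and monotonicity, null events form an ideal, and changing a variable on a null
event does not change its value. So this notion, and the associated rank, agree
with those of Section~\ref{sec:frame}. For a duet expectile, $N$ is null if and
only if $\nu(N)=0$.

\begin{theorem}\label{th:beliefs}
A hedging functional of rank at least two is a duet expectile, or it has rank
three and is triangular. The duet is unique if the rank is at least three and
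$\mu$ is not zero--one valued.
\end{theorem}

\begin{proof}
\emph{Uniqueness.} Consider a finite partition with at least three nonnull cells.
Any two of them are disjoint from a third. So \eqref{eq:odds} shows that $I$
determines the ratios of the $\mu$-masses of the cells, and hence $\mu$. It then
determines $\nu$ on each cell $B$ with $\mu(B)<1$. If $\mu$ is not zero--one
valued, all cells of a sufficiently fine partition have this property.

\emph{Finite rank $n$.} Take a partition into $n$ nonnull cells $A_i$. Each event
splits each $A_i$ into a null part and a nonnull part. Put $\delta_i(A)=1$ if
$A\cap A_i$ is nonnull, and $\delta_i(A)=0$ otherwise. These are zero--one
charges, and every $U\in B_0$ equals $\sum_i1_{A_i}\int U\d\delta_i$ outside a
null event. Lemma~\ref{lem:finite} applies.

\emph{Infinite rank.} The finite partitions with at least four nonnull cells are
directed by refinement. On each of them, Lemma~\ref{lem:finite} gives a duet,
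which we take to vanish on null cells. By the uniqueness argument, these duets
define a probability charge $\mu$ on $\F$, and a finite additive set function
$\nu\ge\mu$ on $\{A:\mu(A)<1\}$. If $I(U)=0$, then $\mu(U<0)<1$ and $\Phi(U)=0$.
It remains to extend $\nu$ to a charge that dominates $\mu$.

If $0<\mu(E)<1$ for some $E$, put $\nu(A)=\nu(A\cap E)+\nu(A\setminus E)$.

Otherwise $\nu$ is defined on the ideal $\mathcal N=\{A:\mu(A)=0\}$, and it is
bounded there. If it were not, we could choose inductively disjoint events
$A_k\in\mathcal N$ with $\nu(A_k)\ge k$. The union over even $k$ or the union over
odd $k$ belongs to $\mathcal N$, and $\nu$ could not be finite on it. So we can
put $\nu(A)=1+\sup_{\mathcal N}\nu-\nu(A^c)$ when $\mu(A)=1$. This extension is
additive and dominates $\mu$.
\end{proof}

\section{Proofs of results in Sections \ref{sec:frame}, \ref{sec:theory},
and \ref{sec:more}}

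\begin{lemma}\label{lem:ce}
A regular preference has certainty equivalents and a continuous utility $w$ on
outcomes. The range $J$ of $w$ is a nondegenerate interval. The formula
$I(w(X))=w(c_X)$ defines a monotone functional $I:B_0(J)\to J$ that is the
identity on constants and is continuous on each finite partition.
\end{lemma}

\begin{proof}
A continuous weak order on a connected separable space has a continuous utility
(Debreu, 1954), and its range is connected. The closed sets $\{x:x\succsim X\}$
and $\{x:X\succsim x\}$ are nonempty by monotonicity and cover $\X$, so they meet.
Monotonicity also makes $I$ well defined and monotone.

Fix a partition with $n$ cells. The map $X\mapsto w(c_X)$ is continuous on $\X^n$.
Hence, when one coordinate varies over $J$, the values of $I$ form an interval. A
monotone function on an interval whose range is an interval is continuous. So $I$
is separately continuous on $J^n$, and monotonicity makes it jointly continuous.
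\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mid}]
The function $M(a,b)=I(aEb)$, for $a\ge b$, is continuous and strictly increasing
in each argument. For $a>b$, the map $c\mapsto M(M(a,c),M(c,b))$ on $[b,a]$ is
continuous and strictly increasing. It is below $M(a,b)$ at $c=b$ and above it at
$c=a$. So it equals $M(a,b)$ at a unique point $G(a,b)$, which lies in $(b,a)$.
Put $G(a,a)=a$ and $G(b,a)=G(a,b)$. The function $G$ is continuous, because it has
a closed graph and lies between its arguments. In the last assertion, the
indifference reads $2p(1-p)u(z)=p(1-p)(u(x)+u(y))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) $\Rightarrow$ (ii). By Lemma~\ref{lem:ce}, Theorem~\ref{th:utility} applies to
the certainty equivalent functional and the operation $G$. Put $u=\varphi\circ w$,
and apply Theorem~\ref{th:beliefs} to $\widehat I$.

(ii) $\Rightarrow$ (i). If $X\sim Y$ and $D_W=D_X$, Proposition~\ref{prop:rep}
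gives
\[
2I(u(W\oplus X))=I(u(W))+I(u(X))=I(u(W))+I(u(Y))\le2I(u(W\oplus Y)).
\]

For uniqueness, let $E$ be essential. In any representation by a utility and a
hedging functional, $u(c_{xEy})=pu(x)+(1-p)u(y)$ for $x\succsim y$, with
$p=I(1_E)\in(0,1)$. By Proposition~\ref{prop:mid}, any two such utilities have the
same midpoints, so they are affinely related. Certainty equivalents then determine
$I$, and Theorem~\ref{th:beliefs} determines the duet.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
Use the functional $I$ of Lemma~\ref{lem:ce}. Suppose that one of the two
inequalities between $I(W\oplus U)$ and $I(W\oplus V)$ holds whenever $I(U)=I(V)$
and $D(W)=D(U)$. We show that it also holds whenever $I(U)=I(V)$ and
$\{W>I(W)\}=\{U>I(U)\}$. Applying this to the preference and to its reverse proves
both implications.

Let $c=I(U)$, $A=\{U>c\}$, $T=\{U=c\}$, and $D=D(U)$. By eventwise monotonicity,
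$A$ and $D$ are both null or both nonnull. If $A$ is null, then $U$ and $W$ are
constant outside a null event, and we may replace them by constants.

Otherwise, take $0<\delta<c-\max_DU$. Then $I(U+\delta1_D)>c$, so for some
$\epsilon\in(0,\delta)$,
\[
I(U-\epsilon1_T)\le c<I(U+\delta1_D-\epsilon1_T).
\]
For some $\delta'\in[0,\delta]$, the variable $U+\delta'1_D-\epsilon1_T$ lies in
$B_0(J)$, has value $c$, and has disappointment event $A^c$. Perturb $W$ in the
same way, apply the hypothesis, and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:objective}]
Reversal preserves regularity and probabilistic sophistication. It turns
$\E_\beta[u(X)]$ into $\E_{\beta'}[-u(X)]$, where $(1+\beta)(1+\beta')=1$. By
Proposition~\ref{prop:dual}, it is enough to treat hedging.

Expectiles are strictly monotone with respect to first-order stochastic dominance
(BMMWW, Lemma 11). So (iii) implies (ii), by Propositions~\ref{prop:mid}
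and~\ref{prop:rep}. Clearly (ii) implies (i).\medskip

\emph{(i) $\Rightarrow$ (iii) on a rigid space.} Take $u$ and $I$ from
Theorem~\ref{th:main}. The null events are those of $P$, and $I$ is strictly
monotone with respect to stochastic dominance.

If the rank is two or three, the atoms are equally likely, since otherwise the
uniform law on them is a rival. Then the numbers $t_{ij}$ in
Lemma~\ref{lem:finite} have a common value $t\in(0,1]$. Step 2 of that lemma gives
$I=\E_{P,P/t}$.

Let the rank be at least four, so that $I=\E_{\mu,\nu}$. Let $R$ be either $\mu$
or $\bar\nu=\nu/\nu(\Omega)$. Both vanish on null events. We show that $R$
satisfies \eqref{eq:rival}, with its proviso. Rigidity then gives
$\mu=\bar\nu=P$, which is (iii).

Take disjoint $A,B$ with $P(A)\ge P(B)$. Suppose first that $C=(A\cup B)^c$ is
nonnull. For $s\ge0$, stochastic dominance gives
\[
I(1_A-s1_C)\ge I(1_B-s1_C),\qquad I(s1_C-1_B)\ge I(s1_C-1_A).
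\]
Also $\mu(C)>0$, because $I(1_C)>0$. Comparing the signs of $\Phi$ for all $s$, we
get $\mu(A)\ge\mu(B)$ and $\nu(A)\ge\nu(B)$. This settles the case of finitely
many atoms.

If the rank is infinite, it remains to treat $B=A^c$. There are disjoint nonnull
events $C_k$, all inside $A$ or all inside $B$. Their masses under $P$, $\mu$, and
$\nu$ tend to zero.
\begin{itemize}
\item If they lie in $B$, apply the previous case to $A$ and $B\setminus C_k$, and
let $k\to\infty$.
\item If they lie in $A$ and $P(A)>P(B)$, do the same with $A\setminus C_k$ and
$B$.
\item If they lie in $A$ and $P(A)=P(B)$, the first item gives $\mu(B)\ge\mu(A)$
and $\nu(B)\ge\nu(A)$. But $I(1_A)=I(1_B)$, which by \eqref{eq:odds} means
$\mu(A)\nu(A)=\mu(B)\nu(B)$. So both inequalities are equalities.
\end{itemize}

\emph{Spaces that are not rigid.} Let $R$ be a rival, and let $u$ be any
continuous nonconstant function on $\X$.

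Suppose first that the proviso does not apply. Then $R'=(P+R)/2$ orders events
exactly as $P$ does. So expected utility under $R'$ satisfies (ii). If it
satisfied (iii), uniqueness of $I$ and \eqref{eq:odds} would give
\[
R'(A)=\frac{P(A)}{P(A)+(1+\beta)P(A^c)}\qquad\text{for all }A .
\]
Additivity then forces $\beta=0$ and $R'=P$, a contradiction.

Now let $P$ consist of $n\ge3$ atoms. Since $R$ vanishes on null events, we may
take $\Omega=[n]$. Put $h=R-P$. If $P(A)=P(B)$ and $B\ne A^c$, then
\eqref{eq:rival}, applied to $A\setminus B$ and $B\setminus A$, gives $h(A)=h(B)$.
Call $H$ \emph{critical} if $P(H)=1/2$ and $h(H)\ne0$. In that case $H$ and $H^c$
are the only events of probability $1/2$, since a third one, $H'$, would give
$h(H)=h(H')=h(H^c)=-h(H)$.

Let $\eta$ be the least positive difference between the probabilities of two
events, and let $\epsilon=\eta/10$. Then
\[
\mu=P+\epsilon h,\qquad\nu=2(P-\epsilon h)
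\]
is a duet with full support and $\mu\ne P$. By uniqueness of the duet, the
preference represented by $\E_{\mu,\nu}[u(X)]$ violates (iii). It satisfies (ii)
once we show that it is probabilistically sophisticated.

Let $U$ stochastically dominate $V$. Put $A_s=\{U>s\}$, $B_s=\{V>s\}$, and
$v=\E_{\mu,\nu}[V]$. Then
\[
\Phi(U-v)=\Phi(U-v)-\Phi(V-v)=\int_\R\Delta(s)\d s,\qquad
\Delta(s)=\begin{cases}\mu(A_s)-\mu(B_s),&s\ge v,\\
\nu(A_s)-\nu(B_s),&s<v.\end{cases}
\]
Let $\ell$ be the length of the set $\{s:P(A_s)>P(B_s)\}$. On this set
$\Delta\ge\eta-2\epsilon=8\epsilon$. Elsewhere $\Delta=0$, except on the set $T$
of those $s$ for which $A_s$ is critical and $B_s=A_s^c$. We claim that
\begin{equation}\label{eq:T}
\Big|\int_T\Delta(s)\d s\Big|\le6\epsilon\ell .
\end{equation}
This gives $\Phi(U-v)\ge2\epsilon\ell$. Hence $\E_{\mu,\nu}[U]\ge v$, and the
inequality is strict if the dominance is strict.

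To prove \eqref{eq:T}, assume $T\ne\varnothing$. Level sets are nested, so $T$ is
an interval $[a,b)$ on which $(A_s,B_s)=(H,H^c)$ for a fixed $H$. Let $v'$ be the
point of $[a,b]$ nearest to $v$, and let $v_0=(2a+b)/3$. Then
\[
\int_T\Delta(s)\d s=2\epsilon h(H)\,[(b-v')-2(v'-a)]=6\epsilon h(H)(v_0-v').
\]
Since $\nu(H)=2\mu(H^c)$, the bet $bH^ca$ has value $v_0$. Also $V\ge b$ on $H^c$
and $V\le a$ on $H$. Therefore
\[
|v'-v_0|\le|v-v_0|\le\|V-bH^ca\|_\infty=\max\{\max V-b,\ a-\min V\}.
\]
For $s\in[b,\max V)$ we have $A_s\subseteq H$, $\varnothing\ne B_s\subseteq H^c$,
and $(A_s,B_s)\ne(H,H^c)$. If $P(A_s)=P(B_s)$, then $(H\setminus A_s)\cup B_s$
would be a third event of probability $1/2$. Hence $P(A_s)>P(B_s)$ for all these
$s$, and $\max V-b\le\ell$. Passing to complements gives $a-\min V\le\ell$ in the
same way. As $|h(H)|\le1$, this proves \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:subjective}]
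Each of the three conditions gives a representation by $u$ and $I=\E_{\mu,\nu}$,
and such a preference hedges disappointment under $u$-midpoints. Normalize $u$ so
that its range contains $[-1,1]$.

Let $U$ and $V$ agree outside $E$. If neither disappoints on $E$, put
$v=\min\{I(U),I(V)\}$. Then
\[
\Phi(U-v)-\Phi(V-v)=\int_E(U-V)\d\mu ,
\]
and the left side has the sign of $I(U)-I(V)$. If both disappoint everywhere on
$E$, the same holds with the maximum in place of the minimum and $\nu$ in place of
$\mu$. So (ii) implies (i).

Assume (i). Let $\mu(E)<1$ and $U\in B_0$. Since $I(0E1)>0$ and $I(0E(-1))<0$,
for small $\epsilon>0$ the principle applies to acts with utilities $\epsilon U$
and $0$, and to continuations with utilities $-1$ and $1$. Hence
\[
\int_EU\d\mu\ge0\iff\int_EU\d\nu\ge0\qquad\text{for all }U\in B_0 .
\]
So $\nu$ is a positive multiple of $\mu$ on $E$. In particular, $\mu$ is positive
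on all nonnull events. If the rank is two, case (c) in the proof of
Lemma~\ref{lem:finite} gives (ii). Otherwise, partition $\Omega$ into three
nonnull cells, and let $E$ range over the unions of two cells. The multiples must
coincide, so $\nu=(1+\beta)\mu$ with $\beta\ge0$, which is (ii).

Under (ii), $I(1_A)$ is a strictly increasing function of $P(A)$, so (iii) holds.
Moreover,
\[
\frac{I(1_A)}{1-I(1_A)}=\frac{P(A)}{(1+\beta)P(A^c)}\qquad\text{when }P(A)<1 .
\]
An essential event and its complement therefore determine $\beta$, and then $I$
determines $P$.

Finally, assume (iii) and small events. Since $I(1_{A^c})\le1/(1+\nu(A))$, there
are finite partitions whose cells have arbitrarily small mass under $\nu$, and
hence under $\mu$. For finitely many charges on a $\sigma$-algebra with this
property, the joint range is convex (Armstrong and Prikry, 1981). Apply this to
$r=(\mu,\bar\nu)$, where $\bar\nu=\nu/\nu(\Omega)$.

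Suppose that $\mu(E)\ne\bar\nu(E)$ for some $E$. The range of $r$ contains the
nondegenerate parallelogram with vertices $(0,0)$, $r(E)$, $(1,1)$, and $r(E^c)$,
hence a neighborhood of $(\frac13,\frac13)$. Choose events with
$r(A)=(\frac13,\frac13)$ and $r(B)=(\frac13-\delta,\frac13+\delta)$, for a small
$\delta>0$. Then
\[
\frac{\mu(B)}{\bar\nu(B^c)}<\frac12=\frac{\mu(A)}{\bar\nu(A^c)},\qquad
\frac{\mu(B^c)}{\bar\nu(B)}<2=\frac{\mu(A^c)}{\bar\nu(A)} .
\]
By \eqref{eq:odds}, this is an Ellsberg reversal. So $\mu=\bar\nu$, and (ii)
holds.
\end{proof}

\end{document}
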